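\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\OP}{\mathbb{O}\mathbf{pen}(\mathsf{Petri})}
\newcommand{\dRel}{\mathbb{R}\mathbf{el}}
\newcommand{\Idem}{\mathbb{I}\mathbf{dem}}
\newcommand{\maps}{\colon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\define}[1]{{\bf \boldmath{#1}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Exact Reachability Semantics for Open Petri Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baez and Master showed that reachability gives a lax double functor from open Petri nets to relations. We remove the laxness, with no restriction on the nets. Stamping tokens with times and letting flows be negative gives a symmetric monoidal double functor into the same double category of relations, which preserves composites exactly and determines reachability. We then find the limits of this idea. On finite nets every such functor is a state equation with coefficients in an abelian group, and the groups that can determine reachability are those with an infinite cyclic subgroup of infinite index. Thus two integers per port suffice, and one does not. A buffered form of our semantics is fully abstract: it identifies two nets just when they are interchangeable in all reachability problems. It takes values in sets equipped with idempotent relations, and we prove that neither sets nor preorders will do. Interchangeability is undecidable, even for nets with a single port. We also disprove the conjecture that reachability itself is compositional for one-way nets.
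\end{abstract}

\maketitle

\section{Introduction}

Large Petri nets can be built by gluing `open' Petri nets along shared places \cite{Baez,BM,BCEH}. It is natural to ask what we must know about the pieces in order to solve reachability problems for the whole. Baez and Master \cite{BM} made open Petri nets $P \maps X \nrightarrow Y$ into the horizontal 1-cells of a symmetric monoidal double category $\OP$. To each one they assigned the relation $\blacksquare P \subseteq \N[X] \times \N[Y]$ that holds when a marking of the inputs can be turned into a marking of the outputs. They proved that this gives a symmetric monoidal \emph{lax} double functor into the double category of relations \cite[Thms.\ 23, 24]{BM}:
\[ \blacksquare \maps \OP \to \dRel, \qquad \blacksquare Q \odot \blacksquare P \subseteq \blacksquare(Q \odot P). \]
Since the inclusion can be proper, this only bounds the reachability relation of a composite from below. They conjectured that equality holds for `one-way' nets, and Master \cite{Master} later studied a class of `functional' open networks for which black-boxing preserves composition. Here we keep all the nets and refine the semantics.

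Their example of a proper inclusion shows what is missing. Let $P$ have transitions $A \to B$ and $C \to D$, let $Q$ have transitions $B \to C$ and $D \to E$, and glue along $Y = \{B,C,D\}$:
\[
\begin{tikzpicture}[>=stealth,thick,
 pl/.style={circle,draw,fill=yellow},
 tr/.style={rectangle,draw,fill=cyan!40,minimum size=4mm}]
\node[pl] (A) at (-3,1) {$A$};
\node[pl] (B) at (0,1) {$B$};
\node[pl] (C) at (0,0) {$C$};
\node[pl] (D) at (0,-1) {$D$};
\node[pl] (E) at (3,-1) {$E$};
\node[tr] (a) at (-1.5,1) {};
\node[tr] (b) at (1.5,0.5) {};
\node[tr] (c) at (-1.5,-0.5) {};
\node[tr] (d) at (1.5,-1) {};
\node at (-3,-0.5) {$P$};
\node at (3,0.5) {$Q$};
\path[->] (A) edge (a) (a) edge (B) (B) edge (b) (b) edge (C)
 (C) edge (c) (c) edge (D) (D) edge (d) (d) edge (E);
\end{tikzpicture}
\]
A token going from $A$ to $E$ crosses $Y$ three times, once backwards. So we should record the flow through $Y$ as $B - C + D$. But signed flows alone permit too much. They let a transition $A + C \to B + C$ fire when $C$ is empty, by borrowing the token that it is about to produce. To stop this we stamp each token with a time, and require that a transition produce tokens later than those it consumes. The flow above becomes $B@1 - C@2 + D@3$. Then $P$ relates $A@0$ to this flow, and $Q$ relates this flow to $E@4$.

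In Thm.\ \ref{thm:timed} we show that this always works. There is a symmetric monoidal double functor
\[ \lozenge \maps \OP \to \dRel, \qquad \lozenge Q \odot \lozenge P = \lozenge(Q \odot P), \]
and we recover $\blacksquare P$ from $\lozenge P$ by keeping the nonnegative flows and erasing their stamps.

Ideally a semantics would also forget everything irrelevant. It would be `fully abstract', assigning the same value to two open nets just when replacing one by the other never changes the reachability relation of a larger net. We settle when this is possible:
\begin{itemize}
\item Putting a buffer on each port turns $\lozenge$ into a fully abstract symmetric monoidal double functor $\blacklozenge$, valued in sets equipped with idempotent relations (Thm.\ \ref{thm:full}).
\item No symmetric monoidal double functor into $\dRel$ is fully abstract. The same holds if we replace sets by preorders (Thm.\ \ref{thm:nogo}).
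\item If we discard the 2-morphisms, finite open Petri nets do have a fully abstract semantics in the mere category of relations (Thm.\ \ref{thm:models}).
\end{itemize}

We can also ask how little data a port needs to carry. In Prop.\ \ref{prop:structure} we show that for any symmetric monoidal double functor into $\dRel$, the values at a port form an abelian group $G$. So no choice of relations can remove the laxness while keeping $X \mapsto \N[X]$. In Thm.\ \ref{thm:groups} we prove that $G$ supports a semantics determining reachability if and only if it has an infinite cyclic subgroup of infinite index. For example $\Z^2$ does, while $\Z$ does not.

Finally, in Thm.\ \ref{thm:undecidable} we show that equality in any fully abstract semantics is undecidable for every nonempty finite boundary. In Thm.\ \ref{thm:oneway} we disprove the one-way conjecture and find the interfaces along which its conclusion holds.

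\section{State Equations}
\label{sec:state}

We first fix notation, mostly following \cite{BM}. For a commutative monoid $G$, let $G[X]$ consist of the finite formal sums $\sum_x g_x x$ with $g_x \in G$ and $x \in X$. A function $f \maps X \to Y$ induces a homomorphism $f_* \maps G[X] \to G[Y]$.

A \define{Petri net} $P$ has a set $S_P$ of places and a set of transitions $\tau$, each with a source and target $s(\tau), t(\tau) \in \N[S_P]$. We write a transition as $s(\tau) \to t(\tau)$. Firing it changes a \define{marking} $m + s(\tau)$ to $m + t(\tau)$, where $m \in \N[S_P]$. A \define{run} is a finite sequence of firings, and its last marking is \define{reachable} from its first. A morphism of Petri nets maps places to places and transitions to transitions, preserving sources and targets. It thus maps runs to runs.

An \define{open Petri net} $P \maps X \nrightarrow Y$ is a Petri net with \define{legs} $i \maps X \to S_P$ and $o \maps Y \to S_P$. We call elements of $X + Y$ \define{ports}, write $\partial \maps X + Y \to S_P$ for the two legs together, and call places outside the image of $\partial$ \define{hidden}. An open net is \define{finite} if it has finitely many places, transitions and ports. Its reachability relation is
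\[ \blacksquare P = \{ (x,y) \in \N[X] \times \N[Y] : o_* y \text{ is reachable from } i_* x \}. \]
In $\OP$ the composite $Q \odot P$ is a pushout and the tensor product $P + P'$ is a disjoint union. The identity $U_X$ has places $X$ and no transitions. A 2-morphism $P \Rightarrow P'$ over functions $f \maps X \to X'$ and $g \maps Y \to Y'$ is a morphism of Petri nets commuting with the legs. In $\dRel$ the tensor product is the cartesian product, and there is one 2-morphism $R \Rightarrow R'$ over $(f,g)$ if $(f \times g) R \subseteq R'$, and none otherwise.

\begin{defn}
An \define{exact semantics} is a symmetric monoidal double functor $F$ out of $\OP$, all of whose comparison maps are invertible. It is \define{adequate} if $FP = FQ$ implies $\blacksquare P = \blacksquare Q$ for all $P, Q \maps X \nrightarrow Y$.
\end{defn}

Coherence laws for 2-morphisms are automatic in $\dRel$. So an exact semantics in $\dRel$ amounts to a strong symmetric monoidal functor $F \maps (\Set,+) \to (\Set,\times)$ together with relations $FP \subseteq FX \times FY$ such that
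\[ F(Q \odot P) = FQ \odot FP, \qquad F(U_X) = U_{FX}, \qquad F(P + P') \cong FP \times FP', \]
and $(Ff \times Fg) FP \subseteq FP'$ whenever there is a 2-morphism $P \Rightarrow P'$ over $(f,g)$. Here $\cong$ means equality under the bijections $F(X + X') \cong FX \times FX'$.

The classical `state equation' says that the change in a marking is a sum of effects of transitions \cite{Murata}. We allow more general coefficients.

\begin{defn}
A \define{firing rule} $\Phi$ over an abelian group $G$ gives a subset $\Phi(a,b) \subseteq G[S]$ for each set $S$ and each $a, b \in \N[S]$, such that
\[ f_* \Phi(a,b) = \Phi(f_* a, f_* b) \]
for all $f \maps S \to S'$. For a Petri net $P$, let $\Phi(P)$ be the submonoid of $G[S_P]$ generated by all the sets $\Phi(s(\tau), t(\tau))$.
\end{defn}

\begin{prop}
\label{prop:state}
Any firing rule $\Phi$ over $G$ gives an exact semantics $F_\Phi \maps \OP \to \dRel$ with $F_\Phi X = G[X]$, $F_\Phi f = f_*$ and
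\[ F_\Phi P = \{ (\xi,\eta) \in G[X] \times G[Y] : o_* \eta - i_* \xi \in \Phi(P) \}. \]
\end{prop}

\begin{proof}
We have $\Phi(U_X) = 0$ and $\Phi(P + P') \cong \Phi(P) \times \Phi(P')$, and a morphism $P \to P'$ carries $\Phi(P)$ into $\Phi(P')$. This handles identities, tensor products and 2-morphisms.

Let $P \maps X \nrightarrow Y$ have legs $i, o$ and let $Q \maps Y \nrightarrow Z$ have legs $i', o'$. Let $j$ and $j'$ be the maps from $S_P$ and $S_Q$ to their pushout $S$ over $Y$. By the definition of a firing rule,
\[ \Phi(Q \odot P) = j_* \Phi(P) + j'_* \Phi(Q). \]
Thus $(\xi,\zeta) \in F_\Phi(Q \odot P)$ if and only if there are $u \in \Phi(P)$ and $v \in \Phi(Q)$ with
\[ j_*(i_* \xi + u) = j'_*(o'_* \zeta - v). \]
The functor $G[-]$ from sets to abelian groups is a left adjoint, so it preserves pushouts. That is, $G[S]$ is the quotient of $G[S_P] \oplus G[S_Q]$ by the subgroup of pairs $(o_* \eta, -i'_* \eta)$ with $\eta \in G[Y]$. So the last equation holds if and only if some $\eta$ has $o_* \eta - i_* \xi = u$ and $o'_* \zeta - i'_* \eta = v$. The existence of such $u$, $v$ and $\eta$ says that $(\xi,\zeta) \in F_\Phi Q \odot F_\Phi P$.
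\end{proof}

\section{The Timed Semantics}

Now let $G = \Z[\Q]$ be the free abelian group on the set of rational numbers, so that $G[S] = \Z[S \times \Q]$. We write the generator $(p,r)$ as $p@r$, and think of it as a token on the place $p$ with \define{stamp} $r$. We extend the notation $m@r$ additively to markings $m$. Erasing stamps gives a homomorphism $|\cdot| \maps \Z[S \times \Q] \to \Z[S]$.

\begin{defn}
A \define{stamping} of $a \in \N[S]$ is an element $\alpha \in \N[S \times \Q]$ with $|\alpha| = a$. A \define{timed firing} of $a \to b$ at time $q \in \Q$ is a pair of stampings $\alpha$ of $a$ and $\beta$ of $b$, with all stamps in $\alpha$ less than $q$ and all stamps in $\beta$ greater than $q$. Let $\Theta(a,b)$ be the set of differences $\beta - \alpha$ arising from timed firings of $a \to b$.
\end{defn}

Every stamping of $f_* a$ is the image of a stamping of $a$ with the same stamps. Thus $\Theta$ is a firing rule, and we define the \define{timed semantics} $\lozenge$ to be $F_\Theta$. To relate it to reachability we use a form of the well-known fact that the state equation characterizes reachability in acyclic nets \cite{Murata}.

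\begin{lem}
\label{lem:acyclic}
Let $\alpha_1 \to \beta_1, \dots, \alpha_k \to \beta_k$ be transitions with $\sum_j \alpha_j = \sum_j \beta_j$. Suppose that $j < l$ whenever some place occurs in both $\beta_j$ and $\alpha_l$. Then these transitions can be fired in order, starting and ending at the empty marking.
\end{lem}

\begin{proof}
If a place occurs in $\alpha_l$, all the tokens ever put on it are put there before step $l$. Their number equals the number ever taken from it, so enough remain at step $l$.
\end{proof}

\begin{thm}
\label{thm:timed}
The timed semantics $\lozenge \maps \OP \to \dRel$ is exact and adequate. For every open Petri net $P$,
\[ \blacksquare P = \{ (|\xi|,|\eta|) : (\xi,\eta) \in \lozenge P, \; \xi \ge 0, \; \eta \ge 0 \}. \]
\end{thm}

\begin{proof}
Exactness follows from Prop.\ \ref{prop:state}, and adequacy from the formula, which we now prove.

Suppose $\xi, \eta \ge 0$ and $o_* \eta - i_* \xi = \sum_{j=1}^k (\beta_j - \alpha_j)$, where $(\alpha_j,\beta_j)$ is a timed firing of a transition of $P$ at time $q_j$. Number these so that $q_1 \le \cdots \le q_k$. If $p@r$ occurs in $\beta_j$ and in $\alpha_l$, then $q_j < r < q_l$, so $j < l$. Thus Lemma \ref{lem:acyclic} applies to
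\[ 0 \to i_* \xi, \quad \alpha_1 \to \beta_1, \quad \dots, \quad \alpha_k \to \beta_k, \quad o_* \eta \to 0, \]
viewed as transitions on the set of places $S_P \times \Q$. Erasing stamps gives a run of $P$ from $i_* |\xi|$ to $o_* |\eta|$.

Conversely, take a run from $i_* x$ to $o_* y$. Stamp the initial tokens with $0$ and the tokens produced by the $j$th firing with $j$. This makes the $j$th firing a timed firing at time $j - \frac12$. We end with a stamping of $o_* y$, which equals $o_* \eta$ for some stamping $\eta$ of $y$. Then $(x@0, \eta) \in \lozenge P$.
\end{proof}

Several related ideas appear in earlier work. Signed flows through ports are used in Baez and Pollard's steady state semantics for reaction networks \cite{BP}, and negative tokens are studied by Genovese and Herold \cite{GH}. Bonchi \textit{et al.}\ \cite{BHPSZ} describe Petri nets using additive relations over $\N$, with registers to hold the markings. Soboci\'nski and Stephens \cite{SS} treat reachability compositionally for nets that synchronize along transitions. For nets glued along places one can also get compositional semantics by retaining whole processes, internal places included \cite{BM,BCEH}. By contrast, $\lozenge P$ is a relation between boundary data alone, with no internal state.

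\section{The Fully Abstract Semantics}

Next we determine just what an exact semantics has to remember.

\begin{defn}
A \define{context} $C$ for open nets $X \nrightarrow Y$ is an open net $N \maps X' \nrightarrow Y'$ together with a function $X + Y \to S_N$. Given $P \maps X \nrightarrow Y$, let $C[P] \maps X' \nrightarrow Y'$ be the pushout of $P$ and $N$ over $X + Y$. We write $P \preceq Q$ if $\blacksquare C[P] \subseteq \blacksquare C[Q]$ for all contexts $C$. If $P \preceq Q \preceq P$ we write $P \equiv Q$ and call these nets \define{contextually equivalent}. A semantics $F$ is \define{fully abstract} if $FP = FQ$ is equivalent to $P \equiv Q$.
\end{defn}

Composing or tensoring with a fixed open net is an instance of applying a context, and so is applying two contexts in turn. Thus these operations preserve $\preceq$. Conversely, every context is built from composition and tensoring:
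\[ C[P] \cong N'' \odot (P + U_{S_N}) \odot N'. \]
Here $N' \maps X' \nrightarrow X + S_N$ has underlying net $N$, while $N'' \maps Y + S_N \nrightarrow Y'$ has places $S_N$ and no transitions, and both have the evident legs. It follows that
\begin{equation}
\label{eq:sound}
FP = FQ \implies P \equiv Q \qquad \text{for every adequate exact semantics } F.
\end{equation}
So a fully abstract semantics makes the fewest distinctions that an adequate exact one can.

The timed semantics makes one distinction too many: it notices whether a token can pass between two ports in no time at all. Let the \define{buffer} $B_X \maps X \nrightarrow X$ have two places for each element of $X$, one an input and one an output, joined by a transition in each direction. For $P \maps X \nrightarrow Y$ define
\[ \widehat P = B_Y \odot P \odot B_X, \qquad \blacklozenge P = \lozenge \widehat P. \]
Thus $\widehat P$ is $P$ with a new place $z$ for each port $z$, and new transitions $z \to \partial z$ and $\partial z \to z$. Its legs pick out the new places.

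\begin{lem}
\label{lem:buffer}
We have $B_X \equiv U_X$, and hence $\widehat P \equiv P$.
\end{lem}

\begin{proof}
We get $C[U_X]$ from $C[B_X]$ by identifying the two ends of each buffer transition and then deleting these transitions. So runs of $C[B_X]$ map to runs of $C[U_X]$. Two markings of $C[B_X]$ with the same image are reachable from each other using buffer transitions. So a run of $C[U_X]$ lifts, one firing at a time, to a run between any given lifts of its first and last markings.
\end{proof}

\begin{lem}
\label{lem:test}
For each $(\xi,\eta) \in \lozenge X \times \lozenge Y$ there is a context $C$ with one input and one output such that, for all $P \maps X \nrightarrow Y$,
\[ (\xi,\eta) \in \blacklozenge P \iff (1,1) \in \blacksquare C[P]. \]
If $X$ and $Y$ are finite, so is $C$.
\end{lem}

\begin{proof}
In $\Z[(X + Y) \times \Q]$ write
\[ \xi - \eta = \sum_{j=1}^k (b_j @ r_j - a_j @ r_j) \]
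where $r_1 < \cdots < r_k$, and $a_j, b_j \in \N[X + Y]$ have disjoint supports for each $j$. Let $C$ have places $X + Y + \{c_0, \dots, c_k\}$, input $c_0$, output $c_k$, and transitions
\[ \theta_j \maps c_{j-1} + a_j \to c_j + b_j \qquad (1 \le j \le k). \]
By Lemma \ref{lem:buffer} it suffices to show that $\eta - \xi \in \Theta(\widehat P)$ if and only if $c_k$ is reachable from $c_0$ in $C[\widehat P]$.

Suppose $\eta - \xi = \sum_l (\beta_l - \alpha_l)$ for timed firings $(\alpha_l,\beta_l)$ of $\widehat P$. We may perturb their times so that none is an $r_j$. Add the steps $a_j@r_j \to b_j@r_j$ at the times $r_j$, and sort all the steps by time. If $p@r$ is produced by a step at time $q$ and consumed by one at time $q'$, then $q \le r \le q'$. Equality throughout would put $p$ in both $a_j$ and $b_j$ for some $j$, so $q < q'$. Lemma \ref{lem:acyclic} now applies. Erasing stamps and adding the token that moves along $c_0, \dots, c_k$, we get the desired run.

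Conversely, take a run from $c_0$ to $c_k$. It fires $\theta_1, \dots, \theta_k$ once each, in order. On the places of $\widehat P$, match each token produced with a later consumption of a token on the same place, bijectively. Whenever a token on a place $z$ is both produced and consumed by transitions $\theta_j$, insert firings in between that move it to $\partial z$ and back. Now assign strictly increasing rational times to the firings, with $\theta_j$ at time $r_j$. Stamp the tokens produced or consumed by $\theta_j$ with $r_j$. Stamp every other token with a time strictly between its production and consumption. Each firing of $\widehat P$ becomes a timed firing $(\alpha_l,\beta_l)$. Since every token is produced once and consumed once, $\xi - \eta + \sum_l (\beta_l - \alpha_l) = 0$.
\end{proof}

As we shall see, $\blacklozenge$ preserves composition. It therefore sends identities to idempotent relations. To make these into identities we split the idempotents of $\dRel$.

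\begin{defn}
Let $\Idem$ be the symmetric monoidal double category with:
\begin{itemize}
\item pairs $(A,E)$ as objects, where $E$ is a relation on the set $A$ with $E \odot E = E$,
\item functions $f$ with $(f \times f) E \subseteq E'$ as vertical 1-morphisms $(A,E) \to (A',E')$,
\item relations $R$ with $E' \odot R \odot E = R$ as horizontal 1-cells $(A,E) \nrightarrow (A',E')$,
\item $E$ as the horizontal identity of $(A,E)$,
\end{itemize}
and with 2-morphisms, composition and tensor products as in $\dRel$.
\end{defn}

The objects with $E$ reflexive are the preorders, and those with $E$ the identity give a copy of $\dRel$. The description of exact semantics in Section \ref{sec:state} applies equally to $\Idem$.

\begin{thm}
\label{thm:full}
There is an exact semantics $\blacklozenge \maps \OP \to \Idem$ sending $X$ to $(\Z[X \times \Q], \blacklozenge U_X)$, $f$ to $f_*$ and $P$ to $\blacklozenge P$. It is fully abstract. Indeed, for all $P, Q \maps X \nrightarrow Y$,
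\[ \blacklozenge P \subseteq \blacklozenge Q \iff P \preceq Q. \]
When $X$ and $Y$ are finite, finite contexts suffice to test $P \preceq Q$.
\end{thm}

\begin{proof}
If $P \preceq Q$ then $\blacklozenge P \subseteq \blacklozenge Q$ by Lemma \ref{lem:test}, which uses only finite contexts when $X$ and $Y$ are finite. Conversely, suppose $\lozenge \widehat P \subseteq \lozenge \widehat Q$. Since $\lozenge$ is exact, $\lozenge C[\widehat P] \subseteq \lozenge C[\widehat Q]$ for every context $C$. Then Thm.\ \ref{thm:timed} gives $\widehat P \preceq \widehat Q$, and Lemma \ref{lem:buffer} gives $P \preceq Q$.

Now take $P \maps X \nrightarrow Y$ and $Q \maps Y \nrightarrow Z$. Using the exactness of $\lozenge$, and then Lemma \ref{lem:buffer} with what we just proved,
\[ \blacklozenge Q \odot \blacklozenge P = \lozenge(\widehat Q \odot \widehat P) = \blacklozenge(Q \odot B_Y \odot B_Y \odot P) = \blacklozenge(Q \odot P). \]
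In particular $\blacklozenge U_X$ is idempotent and $\blacklozenge U_Y \odot \blacklozenge P \odot \blacklozenge U_X = \blacklozenge P$. The construction $P \mapsto \widehat P$ preserves disjoint unions and 2-morphisms, so $\blacklozenge$ preserves tensor products and 2-morphisms. Applying this to the 2-morphism $U_X \Rightarrow U_{X'}$ given by a function $f \maps X \to X'$ shows that $f_*$ is a vertical 1-morphism of $\Idem$.
\end{proof}

The closest earlier result that we know is due to Vogler \cite{Vogler}. He studied nets that meet their environment only in places, characterized when two such nets can be exchanged without affecting freedom from deadlock, and showed that this equivalence is undecidable. Baldan, Bonchi, Gadducci and Monreale \cite{BBGM} relate traces of open nets to traces of asynchronous processes. Detecting a trace by a sequential tester, as in Lemma \ref{lem:test}, is a standard method in that subject, and describing asynchronous systems as those unchanged by buffers goes back at least to Selinger \cite{Selinger}. What Thm.\ \ref{thm:full} adds is a fully abstract semantics for reachability in which gluing is ordinary composition of relations.

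\section{Semantics in Sets and Preorders}

Was it necessary to leave $\dRel$? To answer this we show that the construction in Section \ref{sec:state} is essentially the only one. It costs nothing to allow posets, regarding sets as discrete posets. Given a Petri net $P$, let $P^\circ \maps S_P \nrightarrow S_P$ be the open net whose legs are identities.

\begin{prop}
\label{prop:structure}
Let $F$ be an exact semantics in $\Idem$ that sends each set to a poset. Then $G = F(1)$ is a partially ordered abelian group, and on finite sets we can identify $FX$ with $G[X]$ and $Ff$ with $f_*$. For each finite Petri net $P$ there is a submonoid $\Phi(P) \subseteq G[S_P]$ such that:
\begin{enumerate}
\item[(a)] $FP = \{ (\xi,\eta) : o_* \eta - i_* \xi \in \Phi(P) \}$ for every finite open net $P$;
\item[(b)] any morphism $P \to P'$ carries $\Phi(P)$ into $\Phi(P')$;
\item[(c)] if the transitions of $P$ are divided between nets $P_1$ and $P_2$ with the same places as $P$, then $\Phi(P) = \Phi(P_1) + \Phi(P_2)$.
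\end{enumerate}
If $F$ takes values in $\dRel$, then $\Phi$ comes from a firing rule defined on finite sets.
\end{prop}

\begin{proof}
The one-element set is a commutative monoid in $(\Set,+)$, and its operations generate all functions between finite sets. So $G$ is a commutative monoid in posets, and the monoidal structure of $F$ gives the stated identifications.

For $f \maps X \to Y$, let $f_! \maps X \nrightarrow Y$ and $f^! \maps Y \nrightarrow X$ be the open nets with places $Y$, no transitions, and legs $f$ and $1_Y$. There are 2-morphisms $U_X \Rightarrow f_!$ over $(1,f)$ and $f_! \Rightarrow U_Y$ over $(f,1)$. The first shows that $F(f_!)$ contains each pair $(\xi, f_* \xi)$. The second shows that each $(\xi,\eta) \in F(f_!)$ has $f_* \xi \le \eta$. Since $F(f_!)$ is unchanged by composing with $\le$, we obtain the first of these equations, and the second is similar:
\[ F(f_!) = \{ (\xi,\eta) : f_* \xi \le \eta \}, \qquad F(f^!) = \{ (\eta,\xi) : \eta \le f_* \xi \}. \]
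As $P \cong o^! \odot P^\circ \odot i_!$, it follows that
\begin{equation}
\label{eq:legs}
(\xi,\eta) \in FP \iff (i_* \xi, o_* \eta) \in F(P^\circ).
\end{equation}

Let $f, f' \maps \{1,2,3\} \to \{1,2\}$ have values $1,2,2$ and $1,1,2$ respectively. Then $f'_! \odot f^!$ has one place and no transitions. By \eqref{eq:legs} its relation holds between $(g,0)$ and $(0,g)$ for any $g \in G$. So there are $y_1, y_2, y_3 \in G$ with
\[ g \le y_1, \qquad 0 \le y_2 + y_3, \qquad y_1 + y_2 \le 0, \qquad y_3 \le g. \]
These give $0 \le g + y_2 \le 0$, so $G$ is a group.

The 2-morphisms $U_{S_P} \Rightarrow P^\circ$ and $P^\circ + P^\circ \Rightarrow P^\circ$ show that $F(P^\circ)$ is reflexive and closed under addition. So it has the form $\{ (\alpha,\beta) : \beta - \alpha \in \Phi(P) \}$ for a submonoid $\Phi(P)$. Now (a) follows from \eqref{eq:legs}, (b) from the preservation of 2-morphisms, and (c) from $P^\circ \cong P_2^\circ \odot P_1^\circ$.

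Suppose $F$ takes values in $\dRel$. For $a, b \in \N[S]$ let $\Phi(a,b)$ be the monoid of the net with places $S$ and the single transition $a \to b$. A net with no transitions has monoid $0$, so by (c) these sets generate $\Phi(P)$. Given $f \maps S_P \to S'$, let $f_* P$ be the net with places $S'$ obtained by applying $f_*$ to all sources and targets. If $f$ is onto then $(f_* P)^\circ \cong f_! \odot P^\circ \odot f^!$. If $f$ is one-to-one then $(f_* P)^\circ$ is the tensor product of $P^\circ$ and an identity. In both cases $\Phi(f_* P) = f_* \Phi(P)$, so this holds for all $f$, and we have a firing rule.
\end{proof}

The appearance of a group is related to Pavlovic's description of special commutative Frobenius algebras in the category of relations as disjoint unions of abelian groups \cite{Pavlovic}. Here the vertical 1-morphisms force there to be only one group. A classification in a similar spirit, for $\N$-valued invariants of open Petri nets, was given by Bumpus \textit{et al.}\ \cite{BLLST}.

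\begin{thm}
\label{thm:nogo}
Let $F$ be an exact semantics in $\Idem$ that sends each set to a preorder. If $F$ identifies contextually equivalent finite nets, then it identifies any two finite nets $X \nrightarrow Y$. In particular, no exact semantics in $\dRel$ is fully abstract.
\end{thm}

\begin{proof}
Passing from preorders to their quotient posets preserves products, and gives bijections on horizontal 1-cells that respect composition and 2-morphisms. So we may assume that Prop.\ \ref{prop:structure} applies, and it suffices to show $G = 0$.

We describe an open net $1 \nrightarrow 1$ by listing its transitions. The input is $a$, the output is $b$, and other places are hidden, except that in (i) the sole place $a$ is both input and output. We have these equivalences:
\begin{enumerate}
\item[(i)] $\{ a \to a \} \equiv U_1$,
\item[(ii)] $\{ a \to b, \; b \to a \} \equiv U_1$,
\item[(iii)] $\{ a \to c + d, \; c + d \to b \} \equiv \{ a \to b \}$,
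\item[(iv)] $\{ a + c \to d, \; d \to b + c \} \equiv \{ \, \}$,
\item[(v)] $\{ a \to c + d, \; c' + d' \to b \} \equiv \{ \, \}$.
\end{enumerate}
Here (i) is clear and (ii) is Lemma \ref{lem:buffer}. For the rest, note that in any context the hidden places must start and end empty. In (iii) the two transitions therefore fire equally often, the second never ahead of the first, and we can replace the first by $a \to b$ and omit the second. Conversely, firing both in succession simulates $a \to b$. In (iv) and (v) no transition can occur in such a run.

Let $R = F\{a \to b\}$. By (i) and part (b) of Prop.\ \ref{prop:structure}, $(g,g') \in R$ implies $g \le g'$. By (ii) and part (c), for each $g \in G$ there are $(g_1,g_1'), (g_2,g_2') \in R$ with
\[ g b - g a = (g_1' b - g_1 a) + (g_2' a - g_2 b). \]
Summing coefficients gives $(g_1' - g_1) + (g_2' - g_2) = 0$. Both terms are nonnegative, so both vanish, and $g = g_1 - g_2$. It thus suffices to show that $(g,g) \in R$ implies $g = 0$.

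Suppose $(g,g) \in R$. The left side of (iii) is a composite $1 \nrightarrow 2 \nrightarrow 1$. So there are $h, h' \in G$ with
\[ h c + h' d - g a \in \Phi(a \to c + d), \qquad g b - h c - h' d \in \Phi(c + d \to b), \]
where each of these two nets has three places. Map them to the two transitions on the left of (iv), so that the place with coefficient $\pm h$ goes to $c$. By part (b), the monoid of that net contains
\[ (g d - h c - h' a) + (h c + h' b - g d) = h' b - h' a. \]
Hence $(h',h') \in F\{\,\}$. But $F\{\,\} = \{ (x,y) : x \le 0 \le y \}$ by \eqref{eq:legs}, so $h' = 0$. Exchanging the roles of $h$ and $h'$ gives $h = 0$. The monoid of the net on the left of (v) then contains $-g a$ and $g b$. So $(g,g) \in F\{\,\}$, and $g = 0$.
\end{proof}

This obstruction really comes from the double category. If we ask only for a functor, we can assign values to places instead of flows to ports. Interpreting places in an ordered monoid is familiar from the work of Engberg and Winskel \cite{EW}. We obtain a suitable monoid by the standard construction of existentially closed models \cite{Hodges}.

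\begin{thm}
\label{thm:models}
There is a strong symmetric monoidal functor $V$, from finite sets and isomorphism classes of finite open Petri nets to sets and relations, such that $P \preceq Q$ if and only if $VQ \subseteq VP$.
\end{thm}

\begin{proof}
Given a Petri net $W$, let $\Omega$ be its monoid of markings modulo mutual reachability, with $[m] \le [n]$ when $n$ is reachable from $m$. A \define{model} of $P$ is a function $v \maps S_P \to \Omega$ whose additive extension has $v(s(\tau)) \le v(t(\tau))$ for all transitions $\tau$. Put
\[ VX = \Omega^X, \qquad VP = \{ (v i, v o) : v \text{ is a model of } P \}. \]
A model of a pushout is a compatible pair of models, so $V$ is a strong symmetric monoidal functor. It remains to choose $W$.

For a finite open net $P \maps X \nrightarrow Y$ and a function $w \maps X + Y \to \N[S_W]$, let $W[P,w]$ be $W + P$ with extra transitions $\partial z \to w(z)$ and $w(z) \to \partial z$ for each port $z$. Call $(P,w)$ \define{harmless} for $W$ if reachability between markings of $W$ is the same in $W[P,w]$ as in $W$. The net $W[P,w]$, with all places of $W$ as inputs and outputs, results from applying a context to $P$. So if $P \preceq Q$ and $(Q,w)$ is harmless, so is $(P,w)$.

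Let $W_0$ be the disjoint union of one copy of each finite Petri net. At stage $n$ we examine one pair $(P,w)$ for $W_n$. We put $W_{n+1} = W_n[P,w]$ if it is harmless for $W_n$, and $W_{n+1} = W_n$ otherwise. All these nets are countable, so we can arrange that every pair for the union $W$ of the $W_n$ is examined at some stage, up to isomorphism. Runs are finite, so reachability between markings of $W_n$ is the same in $W$ as in $W_n$.

We claim that $[w] \in VP$ if and only if $(P,w)$ is harmless for $W$. If $[w] = v \partial$ for a model $v$, then $v$ and the quotient map define a model of $W[P,w]$, which proves harmlessness. If $(P,w)$ is harmless for $W$, it was harmless at the stage when it was examined. The copy of $P$ attached at that stage gives a model with boundary values $[w]$. This proves the claim, so $P \preceq Q$ implies $VQ \subseteq VP$.

Conversely, suppose $VQ \subseteq VP$. The copy of $Q$ in $W_0$ gives a model of $Q$, whose boundary values must extend to a model of $P$. So if $(x,y) \in \blacksquare P$, the marking $o_* y$ of this copy of $Q$ is reachable from its marking $i_* x$ in $W$, hence in $W_0$, and hence in $Q$. Thus $\blacksquare P \subseteq \blacksquare Q$. By functoriality the same argument applies to $C[P]$ and $C[Q]$ for each finite context $C$. So $P \preceq Q$ by Thm.\ \ref{thm:full}.
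\end{proof}

\section{Coefficient Groups}

The timed semantics uses a free abelian group of infinite rank. We now find all the groups that could take its place.

\begin{thm}
\label{thm:groups}
Let $G$ be an abelian group. There is an adequate exact semantics $F \maps \OP \to \dRel$ with $F(1) \cong G$ as a group if and only if $G$ has an infinite cyclic subgroup of infinite index.
\end{thm}

To build such a semantics we use a version of Goltz and Reisig's processes \cite{GR}, and a lemma on choosing independent elements in a group.

\begin{defn}
A \define{process} is a finite open net $K \maps I \nrightarrow O$, whose legs are inclusions of subsets, such that:
\begin{itemize}
\item each place occurs exactly once among $I$ and the targets of the transitions, counted with multiplicity; its \define{producer} is the transition in question, or the symbol $\infty$ if it lies in $I$;
\item each place occurs exactly once among $O$ and the sources of the transitions; this defines its \define{consumer} in the same way;
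\item the transitions can be ordered so that the producer of each place strictly precedes its consumer, when neither is $\infty$;
\item the graph $\Gamma_K$ is connected, where the vertices of $\Gamma_K$ are $\infty$ and the transitions, and each place is an edge from its producer to its consumer.
\end{itemize}
We also write $I$ and $O$ for the markings with one token on each element of these sets.
\end{defn}

\begin{lem}
\label{lem:process}
We have $(x,y) \in \blacksquare P$ if and only if there are a process $K \maps I \nrightarrow O$ and a 2-morphism $K \Rightarrow P$ over some $(f,g)$ with $f_* I = x$ and $g_* O = y$.
\end{lem}

\begin{proof}
In a process $O$ is reachable from $I$ by Lemma \ref{lem:acyclic}, which proves `if'. Conversely, take a run from $i_* x$ to $o_* y$, and choose which tokens each firing consumes. Form a net with one place for each token and one transition for each firing, with the initial tokens as $I$ and the final ones as $O$. It maps to $P$ as required and obeys the first three conditions. Deleting the components of its graph that miss $\infty$ leaves $I$ and $O$ unchanged.
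\end{proof}

\begin{lem}
\label{lem:independent}
For every infinite abelian group $H$ there is an integer $q \ge 2$ with the following property. Given a finite set $E \subseteq H$ and $k, N \in \N$, there are $h_1, \dots, h_N \in H$ such that whenever $\sum_j c_j h_j \in E$ for integers $c_j$ with $|c_j| \le k$, all the $c_j$ are divisible by $q$.
\end{lem}

\begin{proof}
Suppose the sizes of the cyclic subgroups of $H$ have no finite bound. In a cyclic group, an equation $c h = e$ with $c \ne 0$ has at most $|c|$ solutions $h$. So we can choose the $h_j$ in turn, with $c h_j$ outside the finite set $E + \{ \sum_{l < j} c_l h_l : |c_l| \le k \}$ whenever $0 < |c| \le k$. Considering the last nonzero $c_j$ shows that all $c_j$ vanish, and we take $q = 2$.

Otherwise $H$ has finite exponent. Then for some prime $q$ the kernel of multiplication by $q$ is infinite, since a composite of homomorphisms with finite kernels has finite kernel. Choose each $h_j$ in this kernel, outside the finite subgroup generated by $E$ and $h_1, \dots, h_{j-1}$. If $c_j$ were the last coefficient not divisible by $q$, this subgroup would contain $c_j h_j$, and thus $h_j$.
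\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thm:groups}]
Suppose $u \in G$ has infinite order and $H = G/\Z u$ is infinite. Since $\Q$ is divisible, there is a homomorphism $\chi \maps G \to \Q$ with $\chi(u) = 1$. Define the \define{charge} of $\sum_p g_p p \in G[S]$ to be $\chi(\sum_p g_p)$. All maps $f_*$ preserve charge. Take $q$ as in Lemma \ref{lem:independent}.

List the processes, up to isomorphism, as $K_n \maps I_n \nrightarrow O_n$ for $n \ge 1$, with disjoint sets of places and of transitions. Let $K_n$ have $k_n$ transitions. We shall give each place $p$ of each $K_n$ a label $\lambda(p) \in G$. Given these, for each transition $e$ of $K_n$ put
\[ \delta(e) = \sum_{p \in t(e)} \lambda(p) p - \sum_{p \in s(e)} \lambda(p) p, \qquad \xi_n = \sum_{p \in I_n} \lambda(p) p, \qquad \eta_n = \sum_{p \in O_n} \lambda(p) p. \]
Note that $\eta_n - \xi_n = \sum_e \delta(e)$. We choose the labels by induction on $n$, in three steps.
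\begin{enumerate}
\item Choose an integer $A_n > k_n$ with $A_n \ge (k_m + 1) A_m$ for all $m < n$.
\item Let $E_n \subseteq H$ be the image of the set of all sums of at most $(k_n + 1) A_n$ terms, each of the form $\sum_{p \in S_{K_m}} \epsilon_p \lambda(p)$ with $m < n$ and $\epsilon_p \in \{-1,0,1\}$. This set is finite and closed under negation. Apply Lemma \ref{lem:independent} to $E_n$ and the bound $k_n + 1$, getting one element $h_p \in H$ for each place $p$ of $K_n$.
\item Lift each $h_p$ to $\lambda(p) \in G$ so that, for all transitions $e$ of $K_n$, the charge of $\delta(e)$ lies in $[A_n, A_n + 1)$.
\end{enumerate}
The last step is possible because $\Gamma_{K_n}$ is connected. Adding $\pm u$ to the labels along a path from $e$ to $\infty$, with suitable signs, raises or lowers the charge of $\delta(e)$ by one and leaves the other charges alone.

Let $\supp e$ be the set of places in $s(e)$ or $t(e)$. For $a, b \in \N[S]$, let $\Phi(a,b)$ consist of all $\phi_* \delta(e)$, where $e$ is a transition of some $K_n$ and $\phi \maps \supp e \to S$ has $\phi_* s(e) = a$ and $\phi_* t(e) = b$. No place occurs twice in $s(e) + t(e)$, so such a $\phi$ is just a way of listing the tokens of $a$ and those of $b$. Any listing for $f_* a$ and $f_* b$ lifts to one for $a$ and $b$. So $\Phi$ is a firing rule, and $F_\Phi$ is exact.

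We claim that for any $P \maps X \nrightarrow Y$ and any $f \maps I_n \to X$, $g \maps O_n \to Y$,
\begin{equation}
\label{eq:detect}
(f_* \xi_n, g_* \eta_n) \in F_\Phi P \iff \text{there is a 2-morphism } K_n \Rightarrow P \text{ over } (f,g).
\end{equation}
By Lemma \ref{lem:process} this lets us read off $\blacksquare P$ from $F_\Phi P$, proving adequacy. The implication from right to left holds because $(\xi_n,\eta_n) \in F_\Phi K_n$. For the other, suppose
\begin{equation}
\label{eq:sum}
(og)_* \eta_n - (if)_* \xi_n = \sum_l (\phi_l)_* \delta(e_l),
\end{equation}
where each $\phi_l$ carries the source and target of $e_l$ to those of a transition $\tau_l$ of $P$. Say the $l$th term has level $m$ if $e_l$ belongs to $K_m$. The left side has charge at most $k_n(A_n + 1)$, which is less than $(k_n + 1) A_n$. A term of level $m$ has charge at least $A_m \ge 1$. So there are no terms of level above $n$, at most $k_n$ of level $n$, and fewer than $(k_n + 1) A_n$ of lower level.

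For places $p$ of $K_n$ and $z$ of $P$, let $\pi(p,z)$ be the number of $l$ such that $p \in t(e_l)$ and $\phi_l(p) = z$, plus one if $p \in I_n$ and $i f(p) = z$. Define $\kappa(p,z)$ in the same way using $s(e_l)$, $O_n$ and $o g$. Both numbers lie between $0$ and $k_n + 1$. Taking the coefficient of $z$ in \eqref{eq:sum} and passing to $H$ gives
\[ \sum_p \big( \pi(p,z) - \kappa(p,z) \big) h_p \in E_n. \]
Therefore $\pi(p,z) \equiv \kappa(p,z) \pmod q$ for all $p$ and $z$.

For a transition $e$ of $K_n$ let $\nu(e)$ be the number of $l$ with $e_l = e$, and put $\nu(\infty) = 1$. Summing our congruence over $z$ shows that $\nu$ has the same value mod $q$ at the two ends of each edge of $\Gamma_{K_n}$. By connectedness $\nu(e) \equiv 1 \pmod q$, so $\nu(e) \ge 1$ for all $e$. There are at most $k_n$ terms of level $n$, so in fact $\nu(e) = 1$ for all $e$. Now $\pi(p,z)$ and $\kappa(p,z)$ are $0$ or $1$, so they are equal. That is, the producer and consumer of $p$ send it to the same place of $P$. Hence $i f$, $o g$ and the maps $\phi_l$ of level $n$ fit together into a single function $S_{K_n} \to S_P$. Along with $e_l \mapsto \tau_l$, this is the 2-morphism required in \eqref{eq:detect}.

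For the converse, let $F$ be an adequate exact semantics in $\dRel$, and suppose $G = F(1)$ has no infinite cyclic subgroup of infinite index. Then $G$ is either a torsion group or finitely generated of rank one. We use Prop.\ \ref{prop:structure} to rule out both cases.

If $G$ is a torsion group, each monoid $\Phi(P)$ is a group. So $R = F\{a \to b\}$ is a subgroup of $G \times G$, and $F\{b \to a\}$ is its converse $R^{\mathrm{op}}$. Any subgroup obeys $R \odot R^{\mathrm{op}} \odot R = R$. Thus $F$ identifies $\{ a \to c, \; d \to c, \; d \to b \}$ with $\{a \to b\}$. Only the latter can move a token from $a$ to $b$, contradicting adequacy.

If $G$ is finitely generated of rank one, every submonoid $M \subseteq G$ is finitely generated. To see this, take $\psi \maps G \to \Z$ with finite kernel. If $\psi$ vanishes on $M$ or takes both signs on $M$, then each element of $M$ is a summand, within $M$, of an element of finite order, so $M$ is a subgroup. Otherwise we may assume $\psi \ge 0$ on $M$ and $\psi(m) > 0$ for some $m \in M$. Then $M$ is generated by $m$ together with an element of $M$ minimizing $\psi$ in each of the finitely many cosets of $\Z m$ that it meets.

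Now let $L_k \maps \emptyset \nrightarrow 1$ have output place $p$, hidden places $c_1, \dots, c_k$, and transitions
\[ 0 \to c_j + j p, \qquad c_j + (j+1) p \to 0 \qquad (1 \le j \le k). \]
This net lends up to $k$ tokens for a fee of one. The sets $FL_k$ form an increasing chain of submonoids of $G$, whose union is finitely generated. So $FL_k = FL_{k+1}$ for some $k$, and $L_k \equiv L_{k+1}$ by \eqref{eq:sound}. But attach a transition $d + (k+2) p \to d' + (k+2) p$, where $d$ and $d'$ are new places, and ask whether $d'$ is reachable from $d + p$. Exactly one loan must be made, and it must be of at least $k + 1$ tokens. This is possible for $L_{k+1}$ and not for $L_k$, a contradiction.
\end{proof}

\section{Undecidability}

Reachability in finite Petri nets is decidable \cite{Mayr}. So by Lemma \ref{lem:test} we can decide whether a given pair lies in $\blacklozenge P$ when $P$ is finite. Comparing two such relations is another matter.

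Rabin and Hack showed that inclusion and equality of reachability sets are undecidable \cite{Hack}, and we adapt their method. There are two new difficulties. We want to observe only one place. Also, an open net has no initial marking, so nothing stops it from running several copies of a computation that interfere with each other. We use their theorem that polynomials are weakly computable \cite{Hack,LS}, in the following form.

\begin{lem}[Rabin, Hack]
\label{lem:weak}
Given a polynomial $f$ in $d$ variables with coefficients in $\N$, one can construct a finite Petri net $M_f$ with places divided into states and counters, including states $q_{\mathrm{in}}, q_{\mathrm{out}}$ and counters $x_1, \dots, x_d, z$, such that:
\begin{itemize}
\item each transition consumes exactly one token from the states, and produces exactly one on the states;
\item for $a \in \N^d$, the marking $q_{\mathrm{out}} + n z$ is reachable from $q_{\mathrm{in}} + \sum_j a_j x_j$ if and only if $n \le f(a)$.
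\end{itemize}
\end{lem}

The usual formulation allows leftover tokens on the counters. We get this one by adding a last state in which tokens on counters can be discarded.

\begin{thm}
\label{thm:undecidable}
Fix finite sets $X$ and $Y$, not both empty. For finite open Petri nets $P, Q \maps X \nrightarrow Y$, the problems of deciding $P \preceq Q$ and $P \equiv Q$ are $\Pi^0_1$-complete.
\end{thm}

\begin{proof}
Both problems are in $\Pi^0_1$, since we can search for a pair lying in one of $\blacklozenge P$, $\blacklozenge Q$ and not the other. For hardness we use Matiyasevich's theorem \cite{Matiyasevich}, by which it is $\Pi^0_1$-complete to decide whether a polynomial $D$ with integer coefficients has no zero in $\N^d$. Put
\[ g(a) = k (1 + a_1 + \cdots + a_d)^k, \qquad f = g + 1 - D^2, \]
where $k \ge 1$ bounds the degree and the coefficients of $D^2$. Then $f$ has coefficients in $\N$, and $f \le g$ on $\N^d$ if and only if $D$ has no zero there.

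In the following nets all ports are attached to one place $p$. We write $\vee$ for gluing two such nets along $p$. Let $P_f$ be $M_f$ with new places $p, u, v, q_1, q_2, q_3$ and new transitions
\[
\begin{array}{llll}
p \to q_1, \quad & q_1 + p \to q_1 + u + x_j \;\; (1 \le j \le d), \quad & q_1 \to q_{\mathrm{in}}, & \\[2pt]
q_{\mathrm{out}} \to q_2, & q_2 + u \to q_2 + p, & q_2 + z \to q_2 + p + v, \quad & q_2 \to q_3, \\[2pt]
& q_3 + p + v \to q_3, & q_3 \to 0. &
\end{array}
\]
Call a firing of $p \to q_1$ a \define{start}. Consider a run, in any context, that begins and ends with the hidden places empty. Starts decrease the token count $\#p + \#u - \#v$ by one, and the other transitions of $P_f$ preserve it. So if there are $j$ starts, the net effect of $P_f$ is to remove $j$ tokens from $p$. If $j = 0$, no transition of $P_f$ fires. If $j = 1$, Lemma \ref{lem:weak} shows that the possible behaviors of $P_f$ on $p$ are exactly these:
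\begin{equation}
\label{eq:behavior}
\text{take } 1 + b \text{ tokens, then give } b + n, \text{ then take } n,
\end{equation}
one token at a time, where $b = a_1 + \cdots + a_d$ and $n \le f(a)$ for some $a \in \N^d$.

To mask the runs with $j \ge 2$, let $A$ have hidden places $c, w$ and transitions
\[ 0 \to c + 2w, \qquad c \to c + w, \qquad c \to c + p + w, \qquad c \to 0, \qquad p + w \to 0. \]
If $A$ fires at all in a run as above, its net effect is to remove at least two tokens from $p$. For any $n \ge 0$ and $j \ge 2$, it can give $n$ tokens at the very beginning of a run and take $n + j$ at the very end. We claim that
\[ P_f \preceq P_g \vee A \iff f \le g \text{ on } \N^d. \]

Suppose $f \le g$, and take a run of $C[P_f]$ from an input marking to an output marking. If there is no start, there is nothing to prove. If there is one, $P_g$ can make the same moves \eqref{eq:behavior} at the same moments. If there are $j \ge 2$, then $P_f$ gives some total number $n$ of tokens and takes $n + j$. Let $A$ give these first and take them last. This can only increase the number of tokens available to the context in between.

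Suppose instead that $n = f(a) > g(a)$, and let $b = a_1 + \cdots + a_d$. Note that $n \ge 2$. Attach a transition $e + (b+n) p \to e' + (b+n) p$, where $e$ and $e'$ are new places, and ask whether $e' + b p$ is reachable from $e + (b+1) p$. With $P_f$ it is, by \eqref{eq:behavior}. With $P_g \vee A$, the net loss of one token means that $A$ does not fire and $P_g$ starts once. It takes $1 + b' \le 1 + b$ tokens and then gives $b' + n'$, where $n' \le k(1 + b')^k \le g(a) < n$. So $p$ never holds more than $\max(b + 1, b + n') < b + n$ tokens, and the new transition cannot fire. This proves the claim.

Finally, put $N = P_g \vee A$. A 2-morphism over identities implies $\preceq$, so we always have $P_f \preceq P_f \vee N$, $N \preceq P_f \vee N$ and $N \vee N \preceq N$. Since $- \vee N$ is a context, it follows that $P_f \preceq N$ if and only if $P_f \vee N \equiv N$.
\end{proof}

In particular, no recursively enumerable set of axioms can yield exactly the contextual equivalences between finite open nets.

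\section{One-Way Petri Nets}

Baez and Master call an open net \define{one-way} if no transition puts tokens on an input place or takes tokens from an output place. They conjectured that $\blacksquare(Q \odot P) = \blacksquare Q \odot \blacksquare P$ for such nets \cite[Sec.\ 7]{BM}. This fails, because of the same zigzag of ports that forced $G$ to be a group in Prop.\ \ref{prop:structure}.

Let $Y = \{1,2,3\}$. Let $P$ have input $a$, outputs $p_1, p_2, p_2$ and one transition $a \to p_1$. Let $Q$ have inputs $q_1, q_1, q_2$, output $b$ and one transition $q_2 \to b$. Gluing identifies all of $p_1, p_2, q_1, q_2$, so $\blacksquare(Q \odot P)$ is the identity relation on $\N$. But $\blacksquare P$ relates $n$ only to $(n,0,0)$, while $\blacksquare Q$ relates only $(0,0,n)$ to $n$. Their composite is $\{(0,0)\}$.

This is the only obstruction. Given $P \maps X \nrightarrow Y$ with legs $i, o$ and $Q \maps Y \nrightarrow Z$ with legs $i', o'$, define their \define{interface} to be the bipartite graph with vertices $o(Y) + i'(Y)$ and an edge joining $o(y)$ to $i'(y)$ for each $y \in Y$.

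\begin{thm}
\label{thm:oneway}
Let $\Gamma$ be a bipartite graph with no isolated vertices. The equation $\blacksquare(Q \odot P) = \blacksquare Q \odot \blacksquare P$ holds for all one-way nets $P, Q$ with interface $\Gamma$ if and only if any two vertices on opposite sides of a connected component of $\Gamma$ are adjacent. In particular, it holds if $o$ or $i'$ is one-to-one.
\end{thm}

\begin{proof}
Suppose $p$ and $q$ are nonadjacent vertices on the left and right sides of a component. Let $P$ consist of the left vertices, a new input place $a$, and a transition $a \to p$. Let $Q$ consist of the right vertices, a new output place $b$, and a transition $q \to b$. Then $(1,1)$ lies in $\blacksquare(Q \odot P)$ but not in $\blacksquare Q \odot \blacksquare P$.

Conversely, assume the condition on $\Gamma$, and take a run witnessing $(x,z) \in \blacksquare(Q \odot P)$. Transitions of $P$ take tokens only from places outside $o(Y)$, which are not glued to anything. So we can move all firings of $P$ ahead of those of $Q$, and they then lift to a run of $P$ from $i_* x$ to some marking $m$. Dually, working backwards from the end, the firings of $Q$ lift to a run of $Q$ from some marking $m'$ to $o'_* z$. The markings $m$ and $m'$ have the same image in $Q \odot P$. So they are supported on $o(Y)$ and $i'(Y)$, with equally many tokens in each component of $\Gamma$. Pair off these tokens within each component, and choose an edge joining each pair. The sum of these edges is some $y \in \N[Y]$ with $o_* y = m$ and $i'_* y = m'$. Thus $(x,z) \in \blacksquare Q \odot \blacksquare P$. The reverse inclusion holds because $\blacksquare$ is lax.
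\end{proof}

The positive half of this theorem is close in spirit to Master's result on functional open networks \cite{Master}.

\section{Conclusions}

Reachability for arbitrary open Petri nets can be computed by composing relations, provided that these relate signed, time-stamped flows. With buffers added, the relations contain just the information that some context can detect.

We make no claim that this gives faster algorithms. In particular, the semantics over $\Z^2$ from Thm.\ \ref{thm:groups} is a coding with rapidly growing labels, and serves only to locate the limit of what is possible. In view of Thm.\ \ref{thm:undecidable}, a natural next step is to find classes of nets for which the relations $\blacklozenge P$ have finite descriptions that can be composed and compared effectively.

\end{document}
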